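\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\leW}{\leq_{\mathrm W}}
\newcommand{\eqW}{\equiv_{\mathrm W}}
\newcommand{\dL}{\mathtt{L}}
\newcommand{\dR}{\mathtt{R}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\store}{\mathit{store}}
\newcommand{\clock}{\mathit{clock}}
\newcommand{\waste}{\mathit{waste}}
\newcommand{\Reg}{\mathrm{Reg}}

\begin{document}

\title[A Rice Theorem for Regular Tree Languages]
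{A Rice Theorem for the Topological Complexity of Regular Tree Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study properties of regular languages of infinite trees that are
invariant under Wadge equivalence. We show that every decidable property
of this kind is constant on the languages that are $\bS^1_1$-hard or
$\bP^1_1$-hard, and constant on the languages of finite Borel rank outside
$\bD^0_4$. Behind the first statement lies the fact that topological
complexity cannot even be approximated. Given any regular language $K$ and
a two-counter machine, one can compute an unambiguous parity automaton
whose language is co-analytic if the machine halts, and at least as complex
as $K$ otherwise. Hence membership is undecidable for every pointclass that
contains the analytic or the co-analytic sets and omits some regular
language.
\end{abstract}

\maketitle

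\section{Introduction}

Descriptive set theory classifies sets of infinite objects by the
operations needed to build them from open sets. The Borel and projective
hierarchies give a coarse scale, which is refined by \emph{Wadge
reducibility}: a set is at most as complex as another one if it is its
preimage under a continuous function. In automata theory this scale is a
standard source of lower bounds, since a restriction on the acceptance
condition usually limits the topological complexity of the language.

We are concerned with \emph{regular} languages of infinite binary trees,
that is, those definable in monadic second-order logic (MSO). By Rabin's
theorem~\cite{Rabin}, their emptiness and inclusion are decidable. Their
topological complexity varies widely. They occupy all finite levels of the
Borel hierarchy~\cite{Skurczynski}, some are complete for the analytic sets
$\bS^1_1$ or the co-analytic sets $\bP^1_1$, and the parity game languages
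climb through all finite levels of Kolmogorov's hierarchy of
$\mathcal R$-sets~\cite{AN07,GMMS}.

Can one compute where a given regular language lies on this scale? For
$\omega$-words~\cite{Wagner} and for deterministic tree
automata~\cite{Murlak} the exact Wadge degree is computable. For arbitrary
tree automata, algorithms are known up to the second Borel
level~\cite{BCPS,CMS}. Finkel, Lecomte, and Simonnet~\cite{FLS} list as open
the higher Borel levels, the analytic and co-analytic sets, and the classes
above them that are defined by game quantifiers.

Rather than treating these classes one at a time, we consider all questions
of this kind together. A property of regular languages is
\emph{topological} if it does not distinguish Wadge equivalent languages.
It is \emph{decidable} if it can be decided from a parity automaton for the
language. Our main result is an analogue of Rice's theorem.

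\begin{thm}\label{thm:rice}
Every decidable topological property is constant on each of the following
two families:
\begin{enumerate}
\item the regular tree languages that are $\bS^1_1$-hard or $\bP^1_1$-hard;
\item the regular tree languages of finite Borel rank that are not in
$\bD^0_4$.
\end{enumerate}
\end{thm}

The theorem is proved in ZFC. Under projective determinacy, Wadge's lemma
shows that the first family consists of all non-Borel regular languages.
The property need not be membership in a pointclass. For instance, it is
undecidable whether a regular language reduces to its own complement.

The first part of Theorem~\ref{thm:rice} follows from a gap of arbitrary
width.

\begin{thm}\label{thm:gap}
Given an automaton for a regular tree language $K$ and a two-counter
machine $M$, one can compute an unambiguous parity automaton whose language
$L$ is co-analytic if $M$ halts, and satisfies $K\leW L$ if $M$ does not
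halt.
\end{thm}

\begin{cor}\label{cor:classes}
Let $\Gamma$ be a class of sets that is closed under continuous preimages,
includes $\bS^1_1$ or $\bP^1_1$, and omits some regular tree language. Then
it is undecidable whether a regular tree language belongs to $\Gamma$. If
$\bP^1_1\subseteq\Gamma$, this holds already for unambiguous automata.
\end{cor}

The corollary applies to the analytic sets, the co-analytic sets, the
Boolean algebra and the $\sigma$-algebra that they generate, the
$\mathcal C$-sets, and all finite levels of the $\mathcal R$-sets. It also
shows that $K$-hardness is undecidable for \emph{every} non-Borel regular
language $K$: by Suslin's theorem, the sets to which $K$ does not reduce
form a class as above.

The proof of Theorem~\ref{thm:gap} uses infinite Boolean circuits in which
finite \emph{tests} must report the parity of the number of true cells
among certain ancestors. If $M$ does not halt, then tests can compute every
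Boolean function. They can then be added to any circuit, and circuits can
evaluate arbitrary fixed points. If $M$ halts, then the answer of a test
changes only boundedly often as its inputs are switched on. We show that
this forces the set of true cells to be hyperarithmetic in the input tree,
which makes the language co-analytic.

\subsection*{Related work}

Niwi\'nski and Walukiewicz~\cite{NW} proved that a deterministic tree
language is either in $\bP^0_3$ or $\bP^1_1$-complete, and that one can
decide which. Murlak~\cite{Murlak} then computed its Wadge degree.
Theorem~\ref{thm:gap} shows that his result does not extend from
deterministic to unambiguous automata. For B\"uchi automata, Skrzypczak and
Walukiewicz~\cite{SW} decide between Borel and $\bS^1_1$-complete
languages. For all regular languages, membership is decidable in the finite
Wadge levels, the Boolean combinations of open sets, and
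$\bD^0_2$~\cite{BCPS}, as well as in $\bP^0_2$~\cite{CMS}.

The earlier negative results that we know of concern stronger formalisms.
These include context-free $\omega$-languages~\cite{Finkel}, MSO with index
quantifiers~\cite{KNPS}, and MSO with quantification over Borel sets of
branches~\cite{BorelMSO}.

The closest construction to ours is due to Skrzypczak~\cite{Skrzypczak},
who showed that every parity game language reduces to an unambiguous
language. He attaches to a game auxiliary games that compare signatures. We
make similar use of stage comparison for inductive
definitions~\cite{Mos74}. The new requirement is that the same language
must collapse to $\bP^1_1$ when a machine halts.

Two further ingredients have earlier sources. Lemma~\ref{lem:token} is a
version of Mayr's theorem that structural termination of lossy counter
machines is undecidable~\cite{Mayr}. The maximality argument in
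Lemma~\ref{lem:count} is modelled on the theory of bounded queries, in
particular on the nonspeedup theorem~\cite{BGGO} and on lower bounds for
computing the parity of several membership queries~\cite{Odd}.

\section{Basic notions}\label{sec:basic}

We identify a set with its characteristic function. Sums of bits are taken
modulo $2$.

\smallskip\noindent\textbf{Trees.}
The theorems above speak about full infinite binary trees over finite
alphabets, with the set of nodes $\{\dL,\dR\}^*$. In constructions we use
finite and infinite trees over ranked alphabets. Such a tree is encoded as
a full binary tree by replacing each node with a fixed finite pattern and
padding with a blank letter. The encoding is a computable homeomorphism
onto a closed set. It effectively preserves regularity and unambiguity, and
it preserves hardness and membership in $\bP^1_1$, $\bS^0_n$, and $\bP^0_n$
for $n\geq2$. We leave it implicit.

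\smallskip\noindent\textbf{Automata.}
An \emph{automaton} is a non-deterministic parity tree automaton,
see~\cite{Thomas}. It is \emph{unambiguous} if it has at most one accepting
run on each tree. We use two simple facts. First, an MSO-definable set of
finite trees has an unambiguous automaton: take a deterministic bottom-up
automaton and make all priorities odd. Second, an $\omega$-regular
condition imposed on all branches of a run can be turned into a parity
condition without changing the number of accepting runs, by a product with
a deterministic word automaton.

Every regular language is effectively definable in the $\mu$-calculus with
modalities for the left and the right child~\cite{AN01}.

\smallskip\noindent\textbf{Topology.}
We follow~\cite{Kechris}. We write $K\leW L$ if $K=f^{-1}(L)$ for some
continuous $f$, and $K\eqW L$ if both $K\leW L$ and $L\leW K$. A set $L$ is
\emph{$\Gamma$-hard} if every subset of the Cantor space that belongs to
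$\Gamma$ reduces to $L$. A Borel set outside $\bS^0_n$ is $\bP^0_n$-hard,
and dually~\cite[Theorem~22.10]{Kechris}. There are regular languages
complete for each $\bP^0_n$~\cite{Skurczynski}. The regular language of
trees with finitely many letters $1$ on each branch is $\bP^1_1$-complete.

For languages $K$ and $L$ of binary trees over $A$ and $B$, the \emph{join}
$K\oplus L$ is a language over $\{0,1\}\times A\times B$. A tree belongs to
it if the bit in the root is $0$ and the projection to $A$ is in $K$, or
this bit is $1$ and the projection to $B$ is in $L$. The join is a least
upper bound for $\leW$, and it effectively preserves regularity.

\smallskip\noindent\textbf{Effective classes.}
Light letters denote the effective pointclasses, so
$\Pi^1_1\subseteq\bP^1_1$. The class $\Pi^1_1$ contains the arithmetical
relations. It is closed under $\land$, $\lor$, number quantifiers,
universal set quantifiers, and computable substitutions. A set of nodes is
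$\Delta^1_1(t)$, or \emph{hyperarithmetic} in a tree $t$, if both it and
its complement are $\Pi^1_1(t)$. We need Kleene's theorem on restricted
quantification.

\begin{thm}[{see \cite[Theorem~4D.3]{Mos09}}]\label{thm:kleene}
If a relation $Q(t,n,Y)$ between trees, numbers, and sets of nodes is
$\Pi^1_1$, then so is the relation
$\exists Y\in\Delta^1_1(t).\;Q(t,n,Y)$.
\end{thm}

\smallskip\noindent\textbf{Machines.}
A \emph{machine} is a deterministic two-counter machine, started with both
counters equal to zero. Its instructions are increments, zero tests that
decrement a non-zero counter, and a halting instruction. Halting is
undecidable.

\section{Problem formulation}\label{sec:problem}

We first reduce Theorem~\ref{thm:rice} to the construction of gaps.

\begin{defi}
A \emph{gap} between a class $\Gamma$ and a language $K$ is an algorithm
that maps each machine $M$ to an automaton whose language $L_M$ belongs to
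$\Gamma$ if $M$ halts, and satisfies $K\leW L_M$ otherwise.
\end{defi}

By complementing $L_M$ we obtain a gap between the dual class and the
complement of $K$.

\begin{lem}\label{lem:join}
Let $K_0$ and $K_1$ be $\Gamma$-hard regular languages. If there is a gap
between $\Gamma$ and $K_0\oplus K_1$, then no decidable topological
property distinguishes $K_0$ from $K_1$.
\end{lem}

\begin{proof}
If $M$ halts, then $K_i\oplus L_M\eqW K_i$ for $i=0,1$. Otherwise both
these joins are equivalent to $L_M$. So a topological property that
distinguishes $K_0$ from $K_1$ distinguishes $K_0\oplus L_M$ from
$K_1\oplus L_M$ exactly when $M$ halts.
\end{proof}

Theorem~\ref{thm:gap} provides a gap between $\bP^1_1$ and every regular
language. Its Borel counterpart, proved in Section~\ref{sec:borel}, reads
as follows.

\begin{prop}\label{prop:borel}
For every $n\geq4$ and every language $K\in\bP^0_{n+1}$ there is a gap
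between $\bP^0_n$ and $K$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:rice}]
Fix a decidable topological property. By Theorem~\ref{thm:gap} and
Lemma~\ref{lem:join} it is constant on the $\bP^1_1$-hard regular
languages, and dually on the $\bS^1_1$-hard ones. The join of a
$\bP^1_1$-complete regular language with its complement is of both kinds.
This proves the first part.

For $n\geq4$ let $\mathcal K_n$ consist of the $\bP^0_n$-hard regular
languages in $\bP^0_{n+1}$, and let $\mathcal K'_n$ consist of their
complements. By Proposition~\ref{prop:borel} and Lemma~\ref{lem:join} the
property is constant on each of these families. A $\bP^0_{n+1}$-complete
regular language lies in $\mathcal K_n\cap\mathcal K_{n+1}$. The join of a
$\bP^0_n$-complete regular language with its complement lies in
$\mathcal K_n\cap\mathcal K'_n$. Thus the property is constant on the union
of all these families. Finally, a regular language of finite rank outside
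$\bD^0_4$ belongs to $\bD^0_{n+1}\setminus\bD^0_n$ for some $n\geq4$. It is
then $\bP^0_n$-hard or $\bS^0_n$-hard, so it lies in
$\mathcal K_n\cup\mathcal K'_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
If $\bP^1_1\subseteq\Gamma$, apply Theorem~\ref{thm:gap} to a regular
$K\notin\Gamma$. Then $L\in\Gamma$ exactly when $M$ halts. If
$\bS^1_1\subseteq\Gamma$, use the complemented gap.
\end{proof}

From now on we fix a machine $M$. All automata below are constructed
effectively from $M$, without knowing whether it halts.

\section{The tests}\label{sec:tests}

A \emph{frame} over a ranked alphabet $A$ is a tree over $A\cup\{\Box\}$,
where $\Box$ is a new letter of arity $0$. The leaves labelled by $\Box$
are its \emph{ports}. A \emph{valued frame} is a pair $(c,x)$ of a frame
and a set of its ports, seen as a tree with a bit in each port. For a set
$X$ that also has other elements, $(c,X)$ means that $X$ is restricted to
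the ports of $c$.

\begin{defi}
Let $G=(G_0,G_1)$ be a pair of sets of valued frames, let $I$ be a
countable set, and let $f\colon\Pow(I)\to\{0,1\}$. We say that $G$
\emph{computes} $f$ if there are a frame $c$ and a map $g$ from its ports
to $I$ such that
\[
(c,g^{-1}(z))\in G_{f(z)}\qquad\text{for all } z\subseteq I.
\]
\end{defi}

The machine enters our construction only through the next lemma.

\begin{lem}\label{lem:tests}
One can compute a ranked alphabet $A_T$ and a pair $T=(T_0,T_1)$ of
MSO-definable sets of finite valued frames over $A_T$ with the following
properties.
\begin{enumerate}
\item If $M$ does not halt, then $T$ computes every function
$f\colon\Pow(S)\to\{0,1\}$ with $S$ finite.
\item If $M$ halts, then for some $N$ there is no frame $c$ with sets of
ports $x_1\subseteq\dots\subseteq x_N$ and a bit $b$ such that
$(c,x_j)\in T_{b+j}$ for all $j$.
\end{enumerate}
\end{lem}

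To prove it we use an intermediate model. A \emph{token machine} has
finitely many states and \emph{places}, an initial state, an initial place,
and a set of rules. Each rule leads from a state to a state and carries an
operation $\one(p,p')$ or $\all(p,p')$, where $p$ and $p'$ are places. A
configuration consists of a state and a distribution of a finite set of
tokens among the places. The operation $\one(p,p')$ moves a single token
from $p$ to $p'$, and needs $p$ to be non-empty. The operation $\all(p,p')$
moves all tokens from $p$ to $p'$, and is always possible. A run starts in
the initial state with all tokens in the initial place.

\begin{lem}\label{lem:token}
One can compute a token machine that has an infinite run, for some finite
set of tokens, if and only if $M$ halts.
\end{lem}

\begin{proof}
The places are $\store$, which is initial, $\clock$, $\waste$, and the
counters $c_1$ and $c_2$. The simulation of each instruction of $M$ begins
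with $\one(\store,\clock)$. An increment continues with
$\one(\store,c_i)$. A zero test continues non-deterministically, either
with $\one(c_i,\store)$ and the non-zero branch, or with
$\all(c_i,\waste)$ and the zero branch. The halting instruction moves all
tokens from $c_1$, $c_2$, and $\clock$ to $\store$ and restarts $M$. This
ends a \emph{round}.

If $M$ halts, then with sufficiently many tokens its computation can be
simulated faithfully. No token enters $\waste$, so the round can be
repeated forever.

Conversely, consider an infinite run. Every round is finite, because each
simulated instruction adds a token to $\clock$. Tokens never leave
$\waste$, so from some moment on none enters it. A round that starts after
this moment begins with empty counters and takes zero branches only on
empty counters. It is therefore a halting computation of $M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tests}]
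We describe tests as finite unranked trees. They are turned into frames by
the first-child, next-sibling encoding, with each port attached as a leaf
to the node that represents it.

A \emph{test} is a finite tree of \emph{main nodes}, each carrying a state
of the token machine from Lemma~\ref{lem:token}. The root carries the
initial state. Every other main node is labelled by a rule that leads from
the state of its parent to its own state. If this is a $\one$-rule, the
node also has a \emph{colour} in $\{0,1\}$, a list of \emph{positive}
ports, and a list of \emph{negative} ports. Such a node \emph{selects} a
set of ports $x$ if $x$ contains all its positive ports and none of its
negative ones.

We define the \emph{place of $x$} at each main node, from the top down. At
the root it is the initial place. It changes from $p$ to $p'$ on entering a
node with the operation $\all(p,p')$, or a node with the operation
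$\one(p,p')$ that selects $x$. In all other cases it stays the same. Let
$T_b$ consist of the pairs $(c,x)$ in which $c$ is a test and the following
hold.
\begin{itemize}
\item[(T1)] Every node that selects $x$ has colour $b$.
\item[(T2)] Let $u$ be a main node and $r$ a rule from its state. If $r$ is
an $\all$-rule, then $u$ has a child labelled by $r$. If $r$ has the
operation $\one(p,p')$ and the place of $x$ at $u$ is $p$, then $u$ has a
child labelled by $r$ that selects $x$.
\end{itemize}
These conditions are expressible in MSO.

Suppose that $M$ does not halt, and take $f\colon\Pow(S)\to\{0,1\}$. Use
the subsets of $S$ as tokens. The tree of all runs is finitely branching
and has no infinite branch, so it is finite. Take it as the tree of main
nodes. A step that moves a single token $z$ by a $\one$-rule gets the
colour $f(z)$, a positive port for each element of $z$, and a negative port
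for each element of $S\setminus z$. Let $g$ map each port to the respective
element. Then $g^{-1}(z)$ is selected exactly by the $\one$-steps that move
$z$, and its place is always the place of the token $z$. Hence (T1) and
(T2) hold with $b=f(z)$.

Suppose that $M$ halts, and let $N\geq1$ tokens suffice for an infinite
run. Assume that $c$ and $x_1\subseteq\dots\subseteq x_N$ violate the
second property. The indices $j$ for which a fixed node selects $x_j$ form
an interval. By (T1) this interval contains no two consecutive indices, so
it has at most one element. Associate with each main node the configuration
given by its state, in which the token $j$ lies in the place of $x_j$. The
root gets the initial configuration. By (T2), and since no node selects two
indices, every successor of the configuration of a node is the
configuration of one of its children. The infinite run thus gives an
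infinite branch of the finite tree $c$, a contradiction.
\end{proof}

\section{The circuits}\label{sec:circuits}

A \emph{gate} over an alphabet $A$ is a pair $G=(G_0,G_1)$ of disjoint sets
of valued frames over $A$, each given by an unambiguous automaton. We write
$G(c,x)=b$ for $(c,x)\in G_b$; this value may be undefined. The gate is
\emph{$\Pi^1_1$} if both $G_0$ and $G_1$ are. In this section we build from
$G$ a new gate $G^+$.

Rename the letters so that $A$ and $A_T$ are disjoint, and add a new letter
$\bullet$ of arity $4$. In a frame over this alphabet, the nodes labelled
by $\bullet$ are called \emph{inner cells}, the ports are called
\emph{inputs}, and nodes of both kinds are called \emph{cells}. For an
inner cell $v$ and $i\in\{0,1,2,3\}$, let $B_i(v)$ be the frame obtained by
cutting the $i$-th subtree of $v$ at its topmost cells. We identify the
ports of $B_i(v)$ with these cells. All cells of that subtree are said to
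be \emph{below} $B_i(v)$.

Such a frame is a \emph{circuit} if its root is a cell and, for every inner
cell $v$, the frames $B_0(v)$, $B_1(v)$, $B_2(v)$ are over $A$ and $B_3(v)$
is over $A_T$. We call the first three the \emph{blocks} of $v$, and the
last one its \emph{test}. A \emph{$0$-path} is an infinite sequence of
cells $v_0,v_1,\dots$ in which each $v_{k+1}$ is a port of $B_0(v_k)$.

For a cell $v$ we define the finite set $S(v)$ of its \emph{counted
ancestors}. It is empty for the root, and for a port $v$ of $B_i(u)$ we put
\[
S(v)=\begin{cases}
S(u)&\text{if } i=0,\\
S(u)\cup\{u\}&\text{if } i=1,\\
\emptyset&\text{if } i\in\{2,3\}.
\end{cases}
\]

\begin{defi}
A \emph{marking} of a valued circuit $(c,x)$ is a set $X$ of cells that
agrees with $x$ on the inputs and satisfies the following conditions.
\begin{itemize}
\item[(M1)] $G(B_i(v),X)=X(v)$ for every inner cell $v$ and $i=0,1,2$.
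\item[(M2)] $(B_3(v),X)\in T_b$ for every inner cell $v$, where $b$ is the
parity of $|S(v)\cap X|$.
\item[(M3)] Every $0$-path contains only finitely many elements of $X$.
\item[(M4)] There is no infinite sequence $v_0,v_1,\dots$ of elements of
$X$ in which each $v_{k+1}$ is below $B_2(v_k)$.
\end{itemize}
The set $G^+_b$ consists of the valued circuits that have a marking with
value $b$ in the root.
\end{defi}

The \emph{region} $\Reg(B)$ of a block $B$ is the least set of cells that
contains the ports of $B$ and, with each inner cell $v$, the ports of
$B_0(v)$. A \emph{solution} for $B$ is a set $Y\subseteq\Reg(B)$ such that
$Y$ agrees with $x$ on the inputs in $\Reg(B)$, every inner cell
$v\in\Reg(B)$ satisfies $G(B_0(v),Y)=Y(v)$, and every $0$-path contains
only finitely many elements of $Y$.

\begin{lem}\label{lem:unique}
A block has at most one solution. If $X$ is a marking, then
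$X\cap\Reg(B)$ is the solution for $B$.
\end{lem}

\begin{proof}
If two solutions differ in a cell $v$, then $v$ is inner. As $G_0$ and
$G_1$ are disjoint, the solutions also differ in a port of $B_0(v)$.
Repeating this, we get a $0$-path each cell of which belongs to one of the
two solutions. One of them contains infinitely many of these cells, which
is impossible. The second statement follows from (M1) and (M3).
\end{proof}

\begin{lem}\label{lem:gate}
The pair $G^+$ is a gate, and its automata can be computed from those of
$G$.
\end{lem}

\begin{proof}
The value of a marking in an inner cell $v$ is $G(B_0(v),Y)$, where $Y$ is
the solution for $B_0(v)$. So a valued circuit has at most one marking, and
$G^+_0$ and $G^+_1$ are disjoint.

The automaton for $G^+_b$ checks that it reads a valued circuit, guesses a
set $X$ with value $b$ in the root, and computes the parities of
$|S(v)\cap X|$ from the top down. On each valued frame $(B_i(v),X)$ it
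guesses a run of the unambiguous automaton prescribed by (M1) or (M2). A
branch is accepting if it violates neither (M3) nor (M4) and, in case it
eventually stays in one frame, satisfies the parity condition of the run on
that frame. This condition is $\omega$-regular. An accepting run amounts to
a marking together with accepting runs on all the frames, and each of these
is unique.
\end{proof}

Let $G^{(0)}$ be the gate whose frames are the finite Boolean formulae
built from $\land,\lor,\neg,0,1$, with ports as variables and with the
usual value. Put $G^{(n+1)}=(G^{(n)})^+$. The following two lemmata are
proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, respectively.

\begin{lem}\label{lem:upper}
If $M$ halts and $G$ is a $\Pi^1_1$ gate, then $G^+$ is a $\Pi^1_1$ gate.
\end{lem}

\begin{lem}\label{lem:lower}
From an automaton for a language $K$ one can compute a number $n$,
independent of $M$, such that $K\leW G^{(n)}_1$ whenever $M$ does not halt.
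\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $n$ from Lemma~\ref{lem:lower} and let $L=G^{(n)}_1$.
Lemma~\ref{lem:gate} gives an unambiguous automaton for $L$. If $M$ does
not halt, then $K\leW L$. The gate $G^{(0)}$ is arithmetical, so if $M$
halts, then $L\in\Pi^1_1$ by $n$ applications of Lemma~\ref{lem:upper}.
\end{proof}

\section{Intuitions}

The value of a circuit is determined by the blocks $B_0$ alone. The other
frames only restrict the set of circuits on which the value is defined.
When $M$ does not halt, this restriction costs nothing. We can let the
three blocks of a cell be copies of each other, and feed each test with
copies of the counted ancestors.

When $M$ halts, imagine that the elements of the marking are enumerated one
by one. We would like to recognise, at some moment, that a cell $y$ will
never appear. A test sees an increasing sequence of sets, so its answer can
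change only boundedly often. Suppose that a test below $B_1(y)$ has used up
all the changes available in this part of the circuit, that its other
counted ancestors are settled, and that its present answer is right
provided that $y$ is false. Then $y$ is indeed false, since otherwise one
more change would be needed. In this way finitely many positive facts prove
a negative one. If $y$ is false and there is no such test, then fewer
changes occur below $B_1(y)$, and this block can be evaluated by induction.

The argument presupposes that the marking can be enumerated, in the sense
of being $\Pi^1_1$. The blocks $B_2$ provide this. They reset the count, so
that the tests below them need no copies of cells above them. We can
therefore afford to demand (M4), which allows an induction over the true
cells.

\section{Counting forests}\label{sec:count}

In this section we assume that $M$ halts. We isolate the combinatorial step
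just described, as it is used twice.

A \emph{counting forest} $F$ consists of a countable forest of
\emph{cells} with edges labelled by $0$ or $1$, a finite frame $\tau_v$
over $A_T$ for each cell $v$, a set $X$ of cells and ports, and an
\emph{initial parity} $p\in\{0,1\}$. We require that
\[
(\tau_v,X)\in T_{\pi(v)}\qquad\text{for every cell } v,
\]
where $\pi(v)$ is $p$ plus the number of those $1$-edges on the path from a
root to $v$ that leave an element of $X$.

The \emph{base} of $F$ consists of the cells reached from the roots by
$0$-edges only. A cell is \emph{open} in $F$ if every $1$-edge on the path
to it leaves an element of $X$. For a cell $y$, the children of $y$ along
$1$-edges and their descendants form a counting forest $F_y$, with the
initial parity $\pi(y)+X(y)$.

A \emph{zigzag} of length $n\geq1$ and type $b$ at a cell $w$ is a sequence
$x_1\subseteq\dots\subseteq x_n\subseteq X$ of sets of ports of $\tau_w$
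such that $(\tau_w,x_j)\in T_{b+n-j}$ for all $j$. The \emph{height} $h(F)$
is the greatest length of a zigzag of type $\pi(w)$ at an open cell $w$,
and $0$ for the empty forest. It is finite by Lemma~\ref{lem:tests}. It is
positive for a non-empty forest, as every root has such a zigzag of
length~$1$.

A cell $y$ of the base is \emph{refuted} in $F$ if some cell $w$ that is
open in $F_y$ has a zigzag of length $h(F)$ and type $p+m$, where $m$ is
the number of $1$-edges on the path to $w$ inside $F_y$. Once $h(F)$ and
$p$ are fixed, this says that there is a finite piece of data, subject to a
condition independent of $X$, such that finitely many specified cells and
ports belong to $X$.

\begin{lem}\label{lem:count}
Let $y$ be a cell in the base of a counting forest $F$.
\begin{enumerate}
\item If $y$ is refuted in $F$, then $y\notin X$.
\item If $y\notin X$ and $h(F_y)\geq h(F)$, then $y$ is refuted in $F$.
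\end{enumerate}
\end{lem}

\begin{proof}
Note that $\pi(y)=p$. Suppose that $y\in X$ is refuted by a zigzag at $w$.
Then $w$ is open in $F$ and $\pi(w)=p+m+1$. Append to the zigzag the set of
all ports of $\tau_w$ that belong to $X$. This gives a zigzag of type
$\pi(w)$ and length $h(F)+1$, a contradiction.

If $y\notin X$, then the initial parity of $F_y$ is $p$. So a zigzag
witnessing $h(F_y)$ has the type $p+m$ required in a refutation. If
$h(F_y)\geq h(F)$, its last $h(F)$ terms refute $y$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We now prove Lemma~\ref{lem:upper}. Assume that $M$ halts and that $G$ is
$\Pi^1_1$. The frames $B_i(v)$ are uniformly computable from the circuit.
Hence ``$X$ is a marking of $t$'' and ``$Y$ is a solution for the block $B$
of $t$'' are $\Pi^1_1$ relations. By Theorem~\ref{thm:kleene}, so is
\[
t \text{ is a valued circuit with a marking } X\in\Delta^1_1(t)
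\text{ that has value } b \text{ in the root}.
\]
It therefore suffices to show that every marking of a valued circuit $t$ is
$\Delta^1_1(t)$.

Fix $t$ and its marking $X$. Call a block $B$ \emph{tame} if
$X\cap\Reg(B)$ is $\Delta^1_1(t)$. Call it \emph{$b$-certified} if it has a
solution $Y\in\Delta^1_1(t)$ with $G(B,Y)=b$. By Theorem~\ref{thm:kleene},
the set of $b$-certified blocks is $\Pi^1_1(t)$. By Lemma~\ref{lem:unique}
and (M1), for every block $B$ of a cell $v$ we have
\begin{equation}\label{eq:cert}
B\text{ is $b$-certified}\iff B\text{ is tame and }X(v)=b.
\end{equation}

\begin{clm}\label{clm:tame}
If the set of elements of $X$ below a block $B$ is $\Pi^1_1(t)$, then $B$
is tame.
\end{clm}

\begin{proof}
Define a forest $F(B)$ as follows. Its roots are the inner cells among the
ports of $B$. For $i=0,1$, the children of $v$ along $i$-edges are the
inner cells among the ports of $B_i(v)$. Put $\tau_v=B_3(v)$. All roots $v$
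have the same set $S(v)$, and we take the parity of $|S(v)\cap X|$ as the
initial parity. By (M2) this is a counting forest. Its base consists of the
inner cells of $\Reg(B)$, and $F(B)_y=F(B_1(y))$.

We proceed by induction on $h(F(B))$, and show that every cell $y$ of the
base satisfies
\begin{equation}\label{eq:false}
y\notin X\iff y\text{ is refuted in }F(B)\text{, or }B_1(y)
\text{ is $0$-certified}.
\end{equation}
The implication from right to left follows from Lemma~\ref{lem:count}
and~\eqref{eq:cert}. Suppose that $y\notin X$. If
$h(F(B_1(y)))\geq h(F(B))$, then $y$ is refuted by Lemma~\ref{lem:count}.
Otherwise the induction hypothesis applies to $B_1(y)$, which inherits the
assumption of the claim from $B$. So $B_1(y)$ is tame, and $0$-certified
by~\eqref{eq:cert}.

A refutation uses $X$ only by requiring finitely many cells below $B$ to
belong to it. Thus the right side of~\eqref{eq:false} is a $\Pi^1_1(t)$
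condition on $y$. The values of the inputs can be read from $t$, so
$\Reg(B)\setminus X$ is $\Pi^1_1(t)$. The set $\Reg(B)$ is computable from
$t$, and $\Reg(B)\cap X$ is $\Pi^1_1(t)$ by assumption. Hence $B$ is tame.
\end{proof}

The definition obtained in this proof depends on the number $h(F(B))$. This
non-uniformity does no harm, because being certified has a single
definition for all blocks.

\begin{clm}\label{clm:pi}
The set $X$ is $\Pi^1_1(t)$.
\end{clm}

\begin{proof}
Let $P$ consist of the inputs in $X$ and the inner cells $v$ for which
$B_2(v)$ is $1$-certified. Then $P$ is $\Pi^1_1(t)$, and $P\subseteq X$
by~\eqref{eq:cert}. Suppose that $P\neq X$. By (M4) there is an inner cell
$v\in X\setminus P$ with no element of $X\setminus P$ below $B_2(v)$. So
$X$ agrees with $P$ below $B_2(v)$, and this block is tame by
Claim~\ref{clm:tame}. Now \eqref{eq:cert} gives $v\in P$, a contradiction.
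\end{proof}

By the two claims every block is tame. So an inner cell $v$ lies outside
$X$ exactly when $B_2(v)$ is $0$-certified. The complement of $X$ is
therefore $\Pi^1_1(t)$ as well, and $X\in\Delta^1_1(t)$. This completes the
proof of Lemma~\ref{lem:upper}.

\section{The lower bound}\label{sec:lower}

We turn to Lemma~\ref{lem:lower}, and assume throughout this section that
$M$ does not halt. We first show that circuits solve certain systems of
equations, and then put fixed points into this form.

Let $G$ be a gate, and let $I$ and $J$ be disjoint countable sets. A
\emph{system over $G$} gives for each $j\in J$ a function
$f_j\colon\Pow(I\cup J)\to\{0,1\}$, together with a frame $c_j$ and a map
$g_j$ by which $G$ computes $f_j$. We write $j\to k$ if $k\in J$ is in the
range of $g_j$. A \emph{sparse solution} for $z\subseteq I$ is a set
$Z\subseteq J$ such that $Z(j)=f_j(z\cup Z)$ for all $j\in J$, and every
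infinite sequence $j_0\to j_1\to\cdots$ has only finitely many terms in
$Z$.

\begin{lem}\label{lem:system}
Suppose that a system over $G$ has a sparse solution $Z_z$ for every
$z\subseteq I$. Then for each $j\in J$ the gate $G^+$ computes the function
$z\mapsto Z_z(j)$.
\end{lem}

\begin{proof}
We build a circuit from the top down, giving each cell $v$ a \emph{name}
$\nu(v)\in I\cup J$. The root is named $j$. The cells with names in $I$ are
the inputs, and $\nu$ restricted to them is the required map to $I$.

Let $v$ have a name $k\in J$. Its three blocks are copies of $c_k$, with
ports named according to $g_k$. By Lemma~\ref{lem:tests}, $T$ computes the
parity of the cardinality on $\Pow(S(v))$, by some frame and some map $g$.
We take this frame as the test of $v$, and name each of its ports $w$ by
$\nu(g(w))$.

Given $z$, we check that $X=\nu^{-1}(z\cup Z_z)$ is a marking. Condition
(M1) restates the equations for $Z_z$. The ports of the test of $v$ that
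belong to $X$ form the set $g^{-1}(S(v)\cap X)$, which gives (M2). Names
along a $0$-path follow the relation $\to$, so sparseness gives (M3).

For (M4) we show that $\nu(v)\to^+\nu(w)$ for every inner cell $w$ below
$B_2(v)$, by induction on the depth of $w$. If $w$ is a port of a block of
a cell $u$, then $\nu(u)\to\nu(w)$, and $u$ equals $v$ or is below
$B_2(v)$. Otherwise $w$ is a port of the test of a cell $u$ below $B_2(v)$,
and $\nu(w)=\nu(u')$ for some $u'\in S(u)$. The block $B_2(v)$ resets the
counted ancestors, so $u'$ is below $B_2(v)$. It is also above $w$, and the
induction hypothesis applies to it. A sequence violating (M4) would thus
give an infinite $\to$-sequence with infinitely many terms in $Z_z$.
\end{proof}

An operator $\Phi\colon\Pow(I)\to\Pow(J)$, with $I$ and $J$ countable, has
\emph{level $n$} if $G^{(n)}$ computes each of its coordinates
$z\mapsto\Phi(z)(j)$.

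\begin{lem}\label{lem:levels}\leavevmode
\begin{enumerate}
\item Continuous operators have level $0$.
\item Operators of level $n$, and compositions of two such operators, have
level $n+1$.
\item Let $I$ and $J$ be disjoint. If $\Phi\colon\Pow(I\cup J)\to\Pow(J)$
has level $n$ and is monotone in the part of its argument that lies in $J$,
then $z\mapsto\mu Z.\,\Phi(z\cup Z)$ has level $n+2$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness, each coordinate of a continuous operator depends on
finitely many arguments, which gives the first item. The second follows
from Lemma~\ref{lem:system}. Indeed, a coordinate of a composition is
described by a system with one equation for this coordinate and one for
each coordinate of the inner operator. This system has no infinite
$\to$-sequences. For a single operator, one equation suffices.

For the third item, fix $z$ and consider the stages
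\[
Z^\alpha=\Phi\Big(z\cup\bigcup_{\beta<\alpha}Z^\beta\Big).
\]
They increase with the ordinal $\alpha$. Let $\|j\|$ be the least $\alpha$
with $j\in Z^\alpha$, or $\infty$ if there is none. For a finite
$Y\subseteq J$ let $\|Y\|=\min\{\|k\|\mid k\in Y\}$, with
$\|\emptyset\|=\infty$.

We define a system, independent of $z$, whose unknowns are the pairs
$(j,Y)$ with $j\in J$ and $Y\subseteq J$ finite. For a set $U$ of such
pairs put
\begin{gather*}
W=\{k\in J\mid(k,Y\cup\{j\})\in U\},\\
f_{(j,Y)}(z\cup U)=1\iff j\in\Phi(z\cup W)\text{ and }
Y\cap\Phi(z\cup W)=\emptyset.
\end{gather*}
Up to renaming of arguments, $f_{(j,Y)}$ is a continuous function composed
with $\Phi$. So $G^{(n+1)}$ computes it, in such a way that the relation
$\to$ leads from $(j,Y)$ only to pairs of the form $(k,Y\cup\{j\})$. We
claim that
\[
U_z=\{(j,Y)\mid\|j\|<\|Y\|\}
\]
is a sparse solution for $z$.

For $U=U_z$ we have $W=\{k\mid\|k\|<\alpha\}$, where
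$\alpha=\min(\|j\|,\|Y\|)$. If $\alpha=\infty$, then $W$ is the least fixed
point and does not contain $j$. In this case $f_{(j,Y)}$ has value $0$, and
$(j,Y)\notin U_z$. Otherwise $\Phi(z\cup W)=\{k\mid\|k\|\leq\alpha\}$. Then
$f_{(j,Y)}$ has value $1$ exactly when $\|j\|\leq\alpha<\|Y\|$, that is,
when $\|j\|<\|Y\|$. So the equations hold.

Along a sequence $(j_0,Y_0)\to(j_1,Y_1)\to\cdots$ we have
$Y_{m+1}=Y_m\cup\{j_m\}$. The values $\|Y_m\|$ never increase, and they
decrease after each term that belongs to $U_z$. Hence there are finitely
many such terms, and the claim holds.

Finally, $j$ belongs to the least fixed point exactly when
$(j,\emptyset)\in U_z$. It remains to apply Lemma~\ref{lem:system} to the
gate $G^{(n+1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $K$ be a language over $A$, defined by a $\mu$-calculus formula
$\varphi$, and let $V=\{\dL,\dR\}^*$. Each subformula of $\varphi$ defines
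an operator. It takes a set $z\subseteq V\times A$, which interprets the
letters, and subsets of $V$, which interpret the free variables. It returns
the set of nodes where the subformula holds, and it is monotone in the
variables.

Atomic formulae, connectives, and modalities are continuous operators. A
greatest fixed point is obtained from a least one by three
complementations, which are continuous too. By Lemma~\ref{lem:levels}, each
step in the construction of $\varphi$ raises the level by at most $5$. So
the operator of $\varphi$ has level $n=5|\varphi|$.

Let $c$ and $g$ compute its coordinate at the root. For a tree $t$ let
$z_t=\{(u,t(u))\mid u\in V\}$. Then $t\mapsto(c,g^{-1}(z_t))$ is a
continuous reduction of $K$ to $G^{(n)}_1$.
\end{proof}

\section{Finite Borel ranks}\label{sec:borel}

It remains to prove Proposition~\ref{prop:borel}. We use
Lemma~\ref{lem:count} again, with computably enumerable sets in the role of
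$\Pi^1_1$ sets.

A \emph{signal} is an infinite unary tree over $\{0,1\}$. It is \emph{true}
if it contains a letter $1$. A \emph{probe} is a tree whose \emph{cells}
form a full binary tree, each cell having one child along a $0$-edge and
one along a $1$-edge. Each cell $v$ also carries a signal, and a frame
$\tau_v$ over $A_T$ with a signal attached to each port. A cell or port is
\emph{true} if its signal is, and \emph{false} otherwise. A probe is
\emph{sound} if it is a counting forest with the initial parity $0$, where
$X$ is the set of true cells and ports. (The definition of a counting
forest makes sense whether or not $M$ halts.) A \emph{ray} is an infinite
path of $0$-edges. Define
\begin{align*}
C_0&=\{\text{sound probes with infinitely many false cells on every ray}\},\\
C_1&=\{\text{sound probes with finitely many false cells}\}.
\end{align*}
These languages are disjoint and effectively regular. The requirement on a
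single frame $\tau_v$ is a countable union of Boolean combinations of open
conditions, so soundness is $\bP^0_3$. The remaining conditions in $C_0$
and $C_1$ are $\bP^0_3$ and $\bS^0_3$, respectively. Hence
$C_0\cup C_1\in\bP^0_4$.

\begin{lem}\label{lem:probe}\leavevmode
\begin{enumerate}
\item If $M$ halts, then some set $D\in\bS^0_3$ includes $C_0$ and is
disjoint from $C_1$.
\item If $M$ does not halt, then for every $\bP^0_3$ subset $H$ of the
Cantor space some continuous function maps $H$ into $C_0$ and its
complement into $C_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ consist of the probes $t$ that have an infinite set of false cells
which is computably enumerable in $t$. For a fixed oracle program,
enumerating an infinite set is a $\bP^0_2$ condition on $t$, and
enumerating only false cells is a closed one. So $D\in\bS^0_3$, and clearly
$D\cap C_1=\emptyset$.

Assume that $M$ halts, and let $t\in C_0$. Among the forests $t_y$, for all
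cells $y$ of $t$, choose a forest $F$ of minimal height. Its base is a ray.
By minimality and Lemma~\ref{lem:count}, a cell on this ray is false
exactly when it is refuted in $F$. The true cells and ports are computably
enumerable in $t$, and hence so are the refuted cells. There are infinitely
many of them, so $t\in D$.

For the second item it suffices to treat the set $H$ of those matrices in
$\{0,1\}^{\N\times\N}$ that have infinitely many zero rows, since it is
$\bP^0_3$-complete~\cite[Section~23.A]{Kechris}. Given a matrix, use its
$k$-th row as the signal of every cell at depth $k$. For a cell $v$, let
$S$ be the set of cells that the path to $v$ leaves by a $1$-edge. Take as
$\tau_v$ a frame by which $T$ computes the parity of the cardinality on
$\Pow(S)$, and attach to each port the signal of the respective element of
$S$. The resulting probe is sound and depends continuously on the matrix.
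It belongs to $C_0$ if the matrix is in $H$, and to $C_1$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:borel}]
Let $m=n-2\geq2$, and regard probes as encoded by binary trees. For a
binary tree $t$ and $\vec\imath\in\N^m$, let $t[\vec\imath\,]$ be the
subtree of $t$ at the node $\dR^{i_1}\dL\cdots\dR^{i_m}\dL$. Let $L$ be the
regular language of the trees $t$ such that
\[
\big(\forall\vec\imath.\ t[\vec\imath\,]\in C_0\cup C_1\big)\ \land\
\big(Q_1i_1\cdots Q_mi_m.\ t[\vec\imath\,]\in C_0\big),
\]
where the quantifiers $Q_1,\dots,Q_m$ alternate and $Q_m=\exists$.

Suppose first that $m$ is even, so that $Q_1=\forall$. The first conjunct
is $\bP^0_4$. If $M$ halts, then in its presence we may replace $C_0$ by
$D$ in the second conjunct. The last quantifier is then absorbed by
$\bS^0_3$, and $L\in\bP^0_{m+2}=\bP^0_n$.

A language $K\in\bP^0_{n+1}$ has the form
$\{s\mid Q_1i_1\cdots Q_mi_m.\ s\in H_{\vec\imath}\}$ with all
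$H_{\vec\imath}$ in $\bP^0_3$. If $M$ does not halt, let $f_{\vec\imath}$
be the function that Lemma~\ref{lem:probe} gives for $H_{\vec\imath}$. Map
$s$ to the tree $t$ with $t[\vec\imath\,]=f_{\vec\imath}(s)$ and a fixed
letter in all other nodes. This is a continuous reduction of $K$ to $L$.

If $m$ is odd, the same argument gives a gap between $\bS^0_n$ and every
language in $\bS^0_{n+1}$, and we pass to complements.
\end{proof}

\section{Conclusions}

We have shown that the effective classification known for $\omega$-words
and deterministic tree automata has no counterpart for all regular tree
languages. Within either family of Theorem~\ref{thm:rice}, no two Wadge
degrees are separated by a decidable topological property. By
Theorem~\ref{thm:gap}, even an unambiguous automaton does not reveal
whether its language is co-analytic or as hard as any prescribed regular
language.

Theorem~\ref{thm:rice} leaves two kinds of questions aside. It says nothing
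about distinctions among languages in $\bD^0_4$. Some threshold is
necessary, since membership in $\bP^0_2$ is decidable~\cite{CMS}, but ours
comes from the complexity of $C_0\cup C_1$ and need not be optimal. The
theorem also allows a decidable property to take different values on the
two families, so it does not rule out an algorithm that tests whether a
regular language is Borel.

\end{document}
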